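\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\FF}{\mathbb F}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{theorem}[Proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Example}[Proposition]{Example}

\title[Expander Cayley graphs of permutation groups]{Expander Cayley graphs of permutation groups: optimal bounds for the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A transitive permutation group of degree $n$ can be generated by $O(n/\sqrt{\log n})$ elements, and this bound is best possible. We study how many elements are needed when the Cayley graph must also be an expander.

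Firstly, we prove that $O(n/\sqrt{\log n})$ elements still suffice. More generally, for an arbitrary permutation group it is enough to add up this quantity over the non-trivial orbits. The proof rests on a criterion, valid in every finite group, that produces expanders along a normal series with a loss polynomial in its length.

Secondly, we show that the least degree of an expander Cayley graph of the $n$-fold iterated wreath product of a fixed non-perfect transitive group grows linearly in $n$. In particular, this holds for the Sylow $p$-subgroups of $\Sym(p^n)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite group and $S$ a list of elements of $G$, with repetitions allowed. The \textit{spectral gap} of $S$ is $1-\lambda_2$, where $\lambda_2$ is the second largest eigenvalue of the normalized adjacency operator of its undirected Cayley multigraph. We denote by $e(G)$ the least length of a list with spectral gap at least $1/2$. Any other constant in $(0,1)$ gives the same invariant up to a bounded factor (Lemma~\ref{amplify}).

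A list with positive spectral gap generates $G$, so $e(G)\ge d(G)$, where $d(G)$ is the minimal number of generators. In \cite{AR}, Alon and Roichman proved that $e(G)=O(\log|G|)$, and that this order is attained by all abelian groups. Thus $e(G)$ is not bounded in terms of $d(G)$. In \cite{LW}, Lubotzky and Weiss found further obstructions coming from abelian sections. At the other extreme, $e(G)$ is bounded for symmetric groups \cite{Kassabov} and for non-abelian simple groups \cite{KLN,BGT}. See \cite{Sabatini} for a recent account.

For transitive permutation groups of degree $n$, the worst case of $d(G)$ is well understood. Kov\'acs and Newman \cite{KN} proved that $d(G)=O(n/\sqrt{\log n})$ in the nilpotent case and gave examples attaining this order. The bound was extended to solvable groups by Bryant, Kov\'acs and Robinson \cite{BKR}, and to all transitive groups by Lucchini, Menegazzo and Morigi \cite{LMM}. Explicit constants were found by Tracey \cite{Tracey}.

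For $e(G)$, the Alon--Roichman theorem gives $O(n\log n)$ in general and $O(n)$ for solvable groups. In \cite{AMNV}, Arvind, Mukhopadhyay, Nimbhorkar and Vasudev constructed expanding lists for permutation groups deterministically, and raised the algorithmic problem of finding lists of minimum size. The underlying extremal problem asks how large this minimum can be. For transitive groups, the results above place the answer between $n/\sqrt{\log n}$ and $n\log n$, and as far as we know its order had not been determined. Our main result determines it.

\begin{Theorem}\label{transitive}
There is an absolute constant $C$ such that every transitive permutation group $G$ of degree $n\ge2$ satisfies
\[e(G)\le \frac{Cn}{\sqrt{\log n}}.\]
\end{Theorem}

So, in the worst case, expansion costs no more than generation. Notice that the transitive group $C_2\wr C_{n/2}$ has exponentially many elements and exponentially many irreducible characters. Hence a bound proportional to the logarithm of either number cannot even give $e(G)=o(n)$.

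Theorem~\ref{transitive} is the case $r=1$ of the following statement.

\begin{Theorem}\label{orbits}
There is an absolute constant $C$ such that, if $G\neq1$ is a permutation group whose non-trivial orbits have lengths $n_1,\dots,n_r$, then
\[e(G)\le C\sum_{i=1}^r\frac{n_i}{\sqrt{\log n_i}}.\]
Up to the value of $C$, this is best possible whenever the $n_i$ are powers of $2$.
\end{Theorem}

The proof runs along a normal series of $G$. Expanding lists for the factors of such a series were combined in \cite{AMNV}, but an abelian factor may need $\Omega(n)$ elements on its own. The way to save elements is to use the action of $G$ on the factor. This idea comes from the relation between semidirect products and the zig-zag product, found by Alon, Lubotzky and Wigderson \cite{ALW} and developed by Meshulam and Wigderson \cite{MW}. A direct iteration of that method loses a constant factor at each step, which is too much for our purpose. We show that the errors can be made to add up instead, also for non-split extensions. Then we prove that a transitive group has a normal series in which the cost of the factors decreases geometrically, starting from $n/\sqrt{\log n}$.

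Our second result concerns a family of transitive groups for which far fewer elements are needed. Given a transitive group $P\le\Sym(d)$, let $W_n(P)=P\wr\dots\wr P$ be its \textit{$n$-fold iterated wreath product}, acting on the $d^n$ leaves of a rooted tree. Rozenman, Shalev and Wigderson \cite{RSW} proved that $e(W_n(P))$ is bounded when $P$ is an alternating group of large degree. When $P$ is not perfect, the abelianization forces at least $n$ generators, while the Alon--Roichman bound has order $d^n$. We prove that the lower bound is the correct one.

\begin{Theorem}\label{iterated}
Let $P$ be a transitive permutation group that is not perfect. There is a constant $C_P$ such that $n\le e(W_n(P))\le C_P\,n$ for all $n\ge1$.
\end{Theorem}

Taking $P$ cyclic of prime order, we obtain:

\begin{Corollary}\label{sylow}
Fix a prime $p$. If $G$ is a Sylow $p$-subgroup of $\Sym(p^n)$, then $e(G)=\Theta(n)=\Theta(\log\log|G|)$ as $n\to\infty$.
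\end{Corollary}

These are existence results, and we do not claim efficient algorithms. Theorems~\ref{transitive} and~\ref{orbits} depend on the classification of finite simple groups through the results quoted in Section~\ref{quoted}. Theorem~\ref{iterated} does not.

\subsection*{Organization}
Section~\ref{prelim} fixes the notation and collects known results. In Section~\ref{layers}, we attach a cost to the factors of a normal series and find a suitable list in each factor. These lists are combined in Section~\ref{series}. Theorems~\ref{transitive} and~\ref{orbits} are proven in Section~\ref{perm}. Finally, Section~\ref{wreath}, which only depends on Section~\ref{prelim}, contains the proof of Theorem~\ref{iterated}.

\section{Preliminaries}\label{prelim}

\subsection{General notation}
Groups are finite, and representations are unitary and finite-dimensional. Logarithms are in base $2$. The letter $C$ denotes an absolute constant, which may change from one statement to another. We write $X\ll Y$ for $X\le CY$, with a subscript if the constant depends on a parameter. Uniform averages are denoted by $\avg$.

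We put $[x,y]=xyx^{-1}y^{-1}$ and write $G'$ for the commutator subgroup. A group is \textit{semisimple} if it is a direct product of non-abelian simple groups.

\subsection{Expanding lists}
Given a non-empty list $S$ in $G$ and a vector $\xi$ in a representation of $G$, define
\[E_S(\xi)=\avg_{s\in S}\|s\xi-\xi\|^2.\]
We say that $S$ is \textit{$\delta$-expanding} if $E_S(\xi)\ge2\delta\|\xi\|^2$ in every representation without non-zero invariant vectors. It is enough to check this on the non-trivial irreducible representations, and it is equivalent to having spectral gap at least $\delta$. In an arbitrary representation it gives $E_S(\xi)\ge2\delta\|\xi-\xi_0\|^2$, where $\xi_0$ is the projection of $\xi$ onto the invariant vectors. The trivial group has $e(1)=1$.

The next lemma is the derandomized squaring of Rozenman and Vadhan \cite{RV}. We include the proof.

\begin{Lemma}\label{amplify}
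For every $0<\lambda\le1/2$ there is a constant $C_\lambda$ with the following property. If $G$ has a $\delta$-expanding list of length $k$, with $0<\delta\le1$, then it has a $(1-\lambda)$-expanding list of length at most $(2/\delta)^{C_\lambda}k$.
\end{Lemma}

\begin{proof}
For a list $S$, let $x(S)$ be the maximum of $\|\avg_{s\in S}\pi(s)\|$ over the non-trivial irreducible representations $\pi$. Adding to the given list its inverses and $2k$ copies of the identity, we obtain a list with $x\le1-\delta/2$.

Put $\mu=\lambda/4$. There is $t=t(\lambda)$ such that, on any number of vertices, some $t$-regular multigraph has all its non-trivial normalized eigenvalues in $[-\mu,\mu]$ (see \cite{HLW}). Given $S=(s_i)$, take such a graph on its index set and let $\widetilde S$ consist of the products $s_is_j$ over the oriented edges $(i,j)$. Then $|\widetilde S|=t|S|$.

The normalized adjacency matrix of the graph equals $(1-\mu)J+\mu R$, where $J$ is the projection onto the constants and $\|R\|\le1$. Hence $x(\widetilde S)\le(1-\mu)x(S)^2+\mu$. As long as $x(S)\ge\lambda$, this gives
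\[1-x(\widetilde S)\ge(1-\mu)(1+\lambda)(1-x(S))\ge(1+\lambda/2)(1-x(S)).\]
After $O_\lambda(\log(2/\delta))$ steps we reach $x\le\lambda$.
\end{proof}

\begin{Lemma}\label{merge}
Let $S_1,\dots,S_m$ be lists in $G$ of length at most $L$, and let $0<c\le1$. If $\sum_iE_{S_i}(\xi)\ge c\|\xi\|^2$ in every non-trivial irreducible representation, then $e(G)\le(2m/c)^CL$.
\end{Lemma}

\begin{proof}
Repeat each list a whole number of times so that its length lies in $[L,2L]$, and concatenate. The resulting list $S$ has length at most $2mL$ and satisfies $E_S\ge\frac1{2m}\sum_iE_{S_i}$. Now apply Lemma~\ref{amplify}.
\end{proof}

\subsection{Results on finite groups}\label{quoted}
We use the following results.

\begin{theorem}[\cite{AR}]\label{AR}
Every group $G$ satisfies $e(G)\ll1+\log|G|$.
\end{theorem}

\begin{theorem}\label{simple}
Let $T$ be a non-abelian simple group.
\begin{enumerate}[(i)]
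\item We have $e(T)\ll1$ \textup{(\cite{KLN,BGT}, together with Lemma~\ref{amplify})}.
\item Every element of $T$ is a commutator \textup{(\cite{LOST})}.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.10]{Pyber}, see also \cite[Section 2.3]{Tracey}}]\label{length}
A primitive group of degree $b\ge2$ has composition length at most $5\log b$.
\end{theorem}

\begin{theorem}[{\cite{LMM}, \cite[Theorem 1.6]{Tracey}}]\label{induced}
Let $H$ be a subgroup of index $s$ in $G$ and $V$ an $\FF_p[H]$-module of dimension $a$. Every submodule of the $\FF_p[G]$-module induced from $V$ is generated by at most $Cas/\sqrt{\log(2s)}$ elements.
\end{theorem}

To read this form from \cite{Tracey}, let $s_p$ be the $p$-part of $s$ and $q$ the largest prime power dividing $s/s_p$. The bound proven there is at most $as/\max\{\sqrt{\log s_p},q\}$. Since $q\gg\log(s/s_p)$, the denominator is $\gg\sqrt{\log(2s)}$.

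We also need the standard description of subdirect products of simple groups.

\begin{Lemma}\label{subdirect}
Let $A$ be a subgroup of a direct product of $k$ non-abelian simple groups. If the projection of $A$ to each factor is trivial or surjective, then $A$ is semisimple with at most $k$ simple factors.
\end{Lemma}

\section{Layers and their cost}\label{layers}

\subsection{The cost of a layer}
Let $M\ne0$ be a finite $\FF_p[G]$-module. Define
\[\omega(M)=\max\frac{m\log|\End_G(U)|}{\dim U},\qquad \kappa(M)=\omega(M)+\log(2p\dim M),\]
where the maximum runs over the sections of $M$ isomorphic to $U^m$ with $U$ simple. All dimensions are over $\FF_p$. We put $\kappa(0)=0$.

\begin{Definition}
A \textit{layer} of $G$ is a quotient $A$ of two normal subgroups of $G$ that is either abelian of squarefree exponent or semisimple. In the abelian case, its \textit{cost} is $\kappa(A)=\sum_p\kappa(A_p)$, where the Sylow subgroups $A_p$ are $G$-modules under conjugation. In the semisimple case, its cost is $\kappa(A)=\sqrt k$, where $k$ is the number of simple factors.
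\end{Definition}

Every non-trivial layer has cost at least $1$.

\begin{Lemma}\label{cost}
Let $M,M_1,M_2$ be finite $\FF_p[G]$-modules.
\begin{enumerate}[(i)]
\item The dual of $M$ and the submodules of $M$ have cost at most $\kappa(M)$. Moreover, $\kappa(M_1\oplus M_2)\le\kappa(M_1)+\kappa(M_2)$.
\item If $M\ne0$ and all its submodules are generated by at most $\nu$ elements, then $\omega(M)\le\nu\log p$.
\item For every integer $r\ge1$, at most $2^{\kappa(M)r}$ elements of $M$ generate a submodule of dimension at most $r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i), the claims on duals and submodules follow from the definition. A section $U^m$ of $M_1\oplus M_2$ is an extension of a section $U^{m_1}$ of $M_1$ and a section $U^{m_2}$ of $M_2$, with $m=m_1+m_2$. So $\omega$ is subadditive, and so is the logarithmic term.

For (ii), a section $U^m$ is generated by at most $\nu$ elements. Therefore
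\[|\End_G(U)|^m=|\Hom_G(U^m,U)|\le|U|^\nu.\]

For (iii), assume $D=\dim M>0$ and write $\omega=\omega(M)$. In any quotient of $M$, the simple submodules fall into at most $D$ isomorphism types. Those isomorphic to a given $U$ span a module $U^m$, so their number is at most $|\Hom_G(U,U^m)|\le2^{\omega\dim U}$. Hence every quotient of $M$ has at most $D2^{\omega u}$ simple submodules of dimension $u$.

A submodule of dimension at most $r$ is reached by a composition series whose dimension jumps have sum at most $r$. There are $2^r$ such sequences of jumps, so there are at most $2^rD^r2^{\omega r}$ such submodules. Each of them has at most $p^r$ elements.
\end{proof}

\subsection{Abelian layers}
Let $A$ be an abelian group and $S$ a list in $A$. A character $\chi\in\widehat A$ is \textit{bad} for $S$ if $\re\avg_{a\in S}\chi(a)\ge1/2$. A short list has many bad characters, but we only need them to be rare in each orbit. The idea of balancing the number of small submodules against the independence inside an orbit is taken from \cite{ALW,MW}.

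\begin{Lemma}\label{abelian}
Let $A\ne1$ be an abelian layer of $G$ and $0<\eta\le1$. There is a list in $A$ of length at most $33\kappa(A)/\eta$ such that, in every $G$-orbit of non-trivial characters of $A$, the proportion of bad characters is at most $\eta$.
\end{Lemma}

\begin{proof}
Write $\kappa=\kappa(A)$ and $k=\lceil8(\kappa+3)/\eta\rceil\le33\kappa/\eta$. Choose $a_1,\dots,a_k\in A$ uniformly and independently.

Define the \textit{rank} of an orbit $O\subseteq\widehat A$ as the minimal number of generators of the abelian group $\langle O\rangle$. If $\chi$ lies in an orbit of rank $r$, then each primary component of $\chi$ generates a submodule of dimension at most $r$. By Lemma~\ref{cost}, there are at most $2^{\kappa r}$ orbits of rank $r$.

Fix an orbit $O$ of rank $r\ge1$. Choose $\chi_1,\dots,\chi_r\in O$ with $\chi_j\notin\langle\chi_1,\dots,\chi_{j-1}\rangle$ for all $j$. Then $\chi_j$ is non-trivial on $K_j=\bigcap_{l<j}\ker\chi_l$. Condition on all the values $\chi_l(a_i)$ with $l<j$. The $a_i$ remain independent, and each is uniform on a coset of $K_j$, so $\chi_j(a_i)$ has mean zero. By Hoeffding's inequality, the conditional probability that $\chi_j$ is bad is at most $\exp(-k/8)$.

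The same argument applies to $g\chi_1,\dots,g\chi_r$ for every $g\in G$. If $X_g$ is the number of bad characters among these, successive conditioning gives
\[\mathbb E\exp(kX_g/8)\le2^r.\]
Suppose that more than $\eta|O|$ characters in $O$ are bad. Then $\avg_gX_g>\eta r$, so $\avg_g\exp(kX_g/8)>\exp(k\eta r/8)$ by convexity. By Markov's inequality, this has probability at most
\[2^r\exp(-k\eta r/8)\le2^{-(\kappa+2)r}.\]
Summing over all orbits, the probability of failure is at most $\sum_{r\ge1}4^{-r}<1$.
\end{proof}

\subsection{Semisimple layers}
Expansion in powers of simple groups is a subject in its own right (see \cite{LS}), but a crude bound is enough here. As in Barrington's theorem \cite{Barrington}, we use commutators to compute conjunctions.

\begin{Lemma}\label{semisimple}
If $A$ is semisimple with $k\ge1$ simple factors, then $e(A)\ll(\log2k)^C$. In particular, $e(A)\ll\kappa(A)$.
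\end{Lemma}

\begin{proof}
Let $m$ be the least power of $2$ with $2^m\ge k$. Label the simple factors $T_v$ by distinct vectors $v\in\{0,1\}^m$. Define words by $w_1=x_1$ and
\[w_{2l}=[w_l(x_1,\dots,x_l),\,w_l(x_{l+1},\dots,x_{2l})].\]
Each variable occurs $m$ times in $w_m$, and $w_m$ is trivial as soon as one variable is trivial. By Theorem~\ref{simple}(ii), every element of $A$ is a value of $w_m$.

By Theorem~\ref{simple}(i), after repeating lists until they have a common length, there is a list $S$ in $A$ of bounded length whose projection to each $T_v$ is $1/2$-expanding. Write each entry as $s=w_m(x_{s,1},\dots,x_{s,m})$. For $\epsilon\in\{0,1\}$, let $x_{s,i,\epsilon}$ agree with $x_{s,i}$ in the factors $T_v$ with $v_i=\epsilon$, and be trivial in the others. Let $\widetilde S$ be the list of these $2m|S|$ elements. The component of $s$ in $T_v$, seen as an element of $A$, is
\[s_v=w_m(x_{s,1,v_1},\dots,x_{s,m,v_m}).\]

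In a non-trivial irreducible representation of $A$, some $T_v$ has no non-zero invariant vectors. For this $v$, the triangle and Cauchy--Schwarz inequalities give
\[\|\xi\|^2\le\avg_{s\in S}\|s_v\xi-\xi\|^2\le m^3\avg_{s\in S}\sum_{i=1}^m\|x_{s,i,v_i}\xi-\xi\|^2\le2m^4E_{\widetilde S}(\xi).\]
Since $m\ll\log2k$, the result follows from Lemma~\ref{amplify}.
\end{proof}

\section{Expansion along a normal series}\label{series}

We now combine the lists of the previous section. The point of the next proposition is that the loss is polynomial in $\ell$.

\begin{Proposition}\label{additive}
Let $1=N_0\le N_1\le\dots\le N_\ell=N$ be normal subgroups of $G$, with $\ell\ge1$. If every $N_{i+1}/N_i$ is a layer of cost at most $\kappa$, then
\[e(G)\le(2\ell)^C\big(e(G/N)+\kappa\big).\]
\end{Proposition}

\begin{proof}
Put $\eta=(6\ell)^{-2}$. Let $S_\ell$ be a list of length $e(G/N)$ in $G$ whose image in $G/N$ is $1/2$-expanding. For $i<\ell$, choose a list $S_i$ in $N_{i+1}$ as follows. If the layer $N_{i+1}/N_i$ is trivial, take the identity. If it is abelian, lift the list given by Lemma~\ref{abelian}. If it is semisimple, lift a $1/2$-expanding list given by Lemma~\ref{semisimple}. All these lists have length $\ll e(G/N)+\ell^2\kappa$.

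Let $c_i=1-(\ell-i)/(2\ell)$. We claim that in every representation of $G/N_i$ without non-zero invariant vectors,
\begin{equation}\label{claim}
c_i\|\xi\|^2\le\sum_{j=i}^{\ell}E_{S_j}(\xi).
\end{equation}
As $c_0=1/2$, the proposition follows from the case $i=0$ and Lemma~\ref{merge}.

The claim holds for $i=\ell$, and we proceed by descending induction. Let $i<\ell$ and $A=N_{i+1}/N_i$. We may assume that the representation is irreducible. If $A$ acts trivially, the inductive hypothesis applies. Otherwise $A$ has no non-zero invariant vectors, because it is normal. If $A$ is semisimple, then $E_{S_i}(\xi)\ge\|\xi\|^2$ and we are done.

Suppose that $A$ is abelian. By Clifford's theorem, the characters of $A$ that occur form a single orbit $O$ of non-trivial characters. Write $\xi=\sum_{\chi\in O}\xi_\chi$ accordingly, and define $f\in\ell^2(O)$ by $f(\chi)=\|\xi_\chi\|$. Then $\|f\|=\|\xi\|$. For $g\in G$ we have $(gf)(\chi)=\|(g\xi)_\chi\|$, and therefore
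\[\|gf-f\|\le\|g\xi-\xi\|.\]
Write $f=f_0+f_1$, with $f_0$ constant and $f_1$ orthogonal to the constants. The action on $O$ is transitive and factors through $G/N_{i+1}$. Applying the inductive hypothesis to $f_1$, we get
\begin{equation}\label{top}
c_{i+1}\|f_1\|^2\le\sum_{j>i}E_{S_j}(f)\le\sum_{j>i}E_{S_j}(\xi).
\end{equation}

Let $B\subseteq O$ be the set of characters that are bad for $S_i$. Since $|B|\le\eta|O|$, we have $\|f1_B\|\le\sqrt\eta\,\|f_0\|+\|f_1\|$. Both $\|f_0\|$ and $\|f_1\|$ are at most $\|\xi\|$, so
\begin{equation}\label{bad}
\|f1_B\|^2\le\|f_1\|^2+3\sqrt\eta\,\|\xi\|^2=\|f_1\|^2+\frac{\|\xi\|^2}{2\ell}.
\end{equation}
The remaining characters are detected by $S_i$:
\begin{equation}\label{good}
E_{S_i}(\xi)=\sum_{\chi\in O}2\Big(1-\re\avg_{a\in S_i}\chi(a)\Big)f(\chi)^2\ge\|f1_{O\setminus B}\|^2.
\end{equation}
Combining \eqref{top}, \eqref{bad} and \eqref{good}, and using $c_{i+1}\le1$, we obtain
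\[c_{i+1}\|\xi\|^2\le\sum_{j\ge i}E_{S_j}(\xi)+\frac{\|\xi\|^2}{2\ell},\]
which is \eqref{claim}.
\end{proof}

If the costs decrease geometrically, the dependence on the length disappears.

\begin{theorem}\label{geometric}
Let $M\ge1$ and $0<\theta<1$. Suppose that $1=N_0\le N_1\le\dots\le N_J=G$ are normal subgroups of $G$, and that each $N_j/N_{j-1}$ is a layer of cost at most $M\theta^j$. Then $e(G)\ll_\theta M$.
\end{theorem}

\begin{proof}
We may assume that $G\ne1$. Put $N_j=G$ for $j>J$, and let $e_i=e(G/N_{2^i-1})$. Between $N_{2^i-1}$ and $N_{2^{i+1}-1}$ there are $2^i$ layers, each of cost at most $M\theta^{2^i}$. By Proposition~\ref{additive},
\[e_i\le2^{C(i+1)}\big(e_{i+1}+M\theta^{2^i}\big).\]
Let $I$ be the largest index with $N_{2^I-1}\ne G$. One of the next $2^I$ layers is non-trivial, so $e_{I+1}=1\le M\theta^{2^I}$. Iterating the inequality gives
\[e(G)=e_0\le2M\sum_{i\ge0}2^{C(i+1)(i+2)/2}\,\theta^{2^i},\]
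and this series converges.
\end{proof}

\section{Permutation groups}\label{perm}

\subsection{A normal series for transitive groups}

\begin{Proposition}\label{blocks}
Let $G$ be transitive of degree $n\ge2$. There are normal subgroups $1=N_0\le\dots\le N_J=G$ such that each $N_j/N_{j-1}$ is a layer and
\[\kappa(N_j/N_{j-1})\ll2^{-j/20}\frac n{\sqrt{\log n}}.\]
\end{Proposition}

\begin{proof}
Let $H_0$ be a point stabilizer. Take a chain $H_0<H_1<\dots<H_t=G$ in which each subgroup is maximal in the next, and put $b_i=[H_i:H_{i-1}]$. The group $H_i$ acts primitively on the cosets of $H_{i-1}$. Lift a chief series of the induced primitive group to a chain
\[L_{i,0}<L_{i,1}<\dots<L_{i,m_i}=H_i\]
of normal subgroups of $H_i$. By Theorem~\ref{length}, $m_i\le5\log b_i$.

The subgroups $L_{i,0}$ and $H_{i-1}$ have the same core in $G$, and the core of $H_0$ is trivial. Hence the cores in $G$ of all the $L_{i,l}$ form a series from $1$ to $G$ with $m_1+\dots+m_t$ factors, some of which may be trivial. This is the series $(N_j)$.

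Fix a factor $A=N_j/N_{j-1}$. Then $N_{j-1}$ and $N_j$ are the cores of two consecutive terms $K<L$ of the chain of some $H_i$. Put
\[V=L/K,\qquad b=b_1\cdots b_i,\qquad s=[G:H_i]=n/b.\]
Notice that $j\le m_1+\dots+m_i\le5\log b$. For $x\in N_j$, define $f_x\colon G\to V$ by $f_x(g)=gxg^{-1}K$. The map $x\mapsto f_x$ is a homomorphism with kernel $N_{j-1}$. For $h\in H_i$ and $g,y\in G$, it satisfies
\[f_x(hg)=h\cdot f_x(g),\qquad f_{yxy^{-1}}(g)=f_x(gy).\]

Suppose first that $V$ is elementary abelian of order $p^a$. Then $p\le b$ and $a\le5\log b$. The identities above embed $A$ in the $G$-module induced from $V$, which has dimension $as\le5n$. By Theorem~\ref{induced} and Lemma~\ref{cost}(ii),
\[\kappa(A)\ll\frac{s(\log b)^2}{\sqrt{\log2s}}+\log n.\]

Suppose now that $V=T^a$ with $T$ non-abelian simple, so again $a\le5\log b$. Evaluation at coset representatives of $H_i$ embeds $A$ in $V^s$. The image of each evaluation is the normal subgroup $N_jK/K$ of $V$. By Lemma~\ref{subdirect}, $A$ is semisimple with at most $as\le5n$ simple factors. Thus $\kappa(A)\ll\sqrt n$.

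It remains to compare these bounds. Since $\log n=\log b+\log s\le(\log b)(\log2s)$,
\[\frac{s(\log b)^2}{\sqrt{\log2s}}\le\frac{(\log b)^{5/2}}b\cdot\frac n{\sqrt{\log n}}\ll b^{-1/4}\frac n{\sqrt{\log n}}.\]
As $b\le n$, we also have $\log n\ll\sqrt n\ll b^{-1/4}n/\sqrt{\log n}$. Finally, $j\le5\log b$ gives $b^{-1/4}\le2^{-j/20}$.
\end{proof}

\subsection{Proof of Theorems \ref{transitive} and \ref{orbits}}
Let $\Omega_1,\dots,\Omega_r$ be the non-trivial orbits of $G$, and put $M=\sum_in_i/\sqrt{\log n_i}$. Apply Proposition~\ref{blocks} to the group induced on $\Omega_i$ and pull the series back to $G$. This gives normal subgroups $K_{i,0}\le K_{i,1}\le\cdots$, where $K_{i,0}$ is the kernel of the action on $\Omega_i$ and we set $K_{i,j}=G$ for large $j$. Define
\[A_{i,j}=K_{i,j}/K_{i,j-1},\qquad N_j=\bigcap_{i=1}^rK_{i,j}.\]
Then $N_0=1$, and $N_j/N_{j-1}$ embeds $G$-equivariantly in $\prod_iA_{i,j}$.

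Let $N_j^-$ consist of the elements of $N_j$ whose image in every abelian $A_{i,j}$ is trivial. It is normal in $G$. The quotient $N_j/N_j^-$ embeds in the product of the abelian $A_{i,j}$. By Lemma~\ref{cost}(i), it is a layer of cost at most $\sum_i\kappa(A_{i,j})$.

The quotient $N_j^-/N_{j-1}$ embeds in the product of the semisimple $A_{i,j}$, and its image in each of them is normal. By Lemma~\ref{subdirect} and the subadditivity of the square root, it is also a layer of cost at most $\sum_i\kappa(A_{i,j})$.

By Proposition~\ref{blocks}, $\sum_i\kappa(A_{i,j})\ll2^{-j/20}M$. Hence the $l$-th factor of the series
\[N_0\le N_1^-\le N_1\le N_2^-\le N_2\le\cdots\]
has cost $\ll2^{-l/40}M$. Theorem~\ref{geometric} gives $e(G)\ll M$, which is the upper bound in both theorems. Its optimality is shown in the next subsection. \qed

\subsection{Examples attaining the bound}
The lower bound is due to Kov\'acs and Newman \cite{KN}. We give a short version for completeness.

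\begin{Example}
Let $n=2^{m+1}$ and $V=\FF_2^m$. Let $R_t$ be the space of polynomial functions $V\to\FF_2$ of degree at most $t$, with $R_{-1}=0$, and take $t=\lfloor m/2\rfloor$. The maps
\[(v,c)\mapsto(v+u,\,c+f(v)),\qquad u\in V,\ f\in R_t,\]
form a transitive group $G_n\cong R_t\rtimes V$ on $V\times\FF_2$. Translations act trivially on $R_t/R_{t-1}$, so this elementary abelian group is a quotient of $G_n$. Its dimension is $\binom mt\gg n/\sqrt{\log n}$.

Now let $n_1,\dots,n_r\ge2$ be powers of $2$. The group $G=G_{n_1}\times\dots\times G_{n_r}$ has orbits of these lengths, and $e(G)\ge d(G)\gg\sum_in_i/\sqrt{\log n_i}$.
\end{Example}

\section{Iterated wreath products and Sylow subgroups}\label{wreath}

Following an idea of \cite{RSW}, we store an expanding list of a group $A$ in the coordinates of a few elements of $A^V$. The argument there relies on $A$ being perfect. We replace that hypothesis with a condition on characters.

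\begin{Definition}
A list $Z$ in $A$ is \textit{$c$-separating} if every non-trivial irreducible character $\chi$ of $A$ satisfies
\[\avg_{z\in Z}\Big(1-\frac{\re\chi(z)}{\chi(1)}\Big)\ge c.\]
\end{Definition}

We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm and $|M|=(M^*M)^{1/2}$. We use the inequality of Araki and Yamagami \cite{AY}: two linear maps $M_1,M_2$ between the same finite-dimensional Hilbert spaces satisfy
\begin{equation}\label{AY}
\big\||M_1|-|M_2|\big\|_2^2\le2\|M_1-M_2\|_2^2.
\end{equation}

\subsection{Expansion in a wreath product}

\begin{Proposition}\label{step}
Let $P$ be a transitive permutation group on a set $V$. Let $Z$ be a $c$-separating list in a group $A$, with $0<c\le1$. Then the group $H=A\wr P=A^V\rtimes P$ satisfies
\[e(H)\le(2/c)^C\Big(|P|+2^{|V|}|Z|+\frac{e(A)}{|V|}\Big).\]
\end{Proposition}

\begin{proof}
Let $A_v$ be the copy of $A$ in coordinate $v$, and $a_v$ the copy of $a\in A$. For $U\subseteq V$, put $a^U=\prod_{v\in U}a_v$. Let $Z^*$ be the list of all $z^U$ with $z\in Z$ and $U\subseteq V$.

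Put $k=\lceil e(A)/|V|\rceil$. Repeating a shortest $1/2$-expanding list of $A$ cyclically, we obtain a $1/4$-expanding list $(y_{i,v})$ indexed by $\{1,\dots,k\}\times V$. Let $Y$ be the list of the $k$ elements $y_i=(y_{i,v})_{v\in V}$ of $A^V$. We also regard $P$ as a list. By Lemma~\ref{merge}, it is enough to prove that
\begin{equation}\label{goal}
c\|\xi\|^2\le85E_P(\xi)+40E_Y(\xi)+4E_{Z^*}(\xi)
\end{equation}
in every non-trivial irreducible representation $\mathcal H$ of $H$.

Let $Q_v$ be the projection onto the orthogonal complement of the $A_v$-invariant vectors. These projections commute with each other and with $A^V$, and they are permuted by $P$. By Schur's lemma, $\sum_vQ_v$ is a scalar $\nu$, which is a non-negative integer. If $\nu=0$, then $A^V$ acts trivially and $E_P(\xi)=2\|\xi\|^2$. So assume that $\nu\ge1$.

\smallskip
\textit{Step 1: one operator for each coordinate.}
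Define $M_v(\xi)\colon\ell^2(A)\to\mathcal H$ by
\[M_v(\xi)\delta_a=|A|^{-1/2}a_vQ_v\xi,\]
and put $X_v(\xi)=|M_v(\xi)|$. The map $M_v(\xi)$ is linear in $\xi$, and $\|M_v(\xi)\|_2=\|Q_v\xi\|$. Using \eqref{AY}, we get for every $h\in H$
\begin{equation}\label{lipschitz}
\sum_v\|X_v(\xi)\|_2^2=\nu\|\xi\|^2,\qquad\sum_v\|X_v(h\xi)-X_v(\xi)\|_2^2\le2\nu\|h\xi-\xi\|^2.
\end{equation}

Let $\gamma(b)\delta_a=\delta_{bab^{-1}}$ and $\tau(b)X=\gamma(b)X\gamma(b)^{-1}$. Then $\tau$ is a unitary representation of $A$ on $\End(\ell^2(A))$. For $\sigma\in P$, we have $M_{\sigma v}(\sigma\xi)=\sigma M_v(\xi)$. We also have $M_v(y_i\xi)\gamma(y_{i,v})=y_iM_v(\xi)$. Hence
\begin{equation}\label{equivariant}
X_{\sigma v}(\sigma\xi)=X_v(\xi),\qquad X_v(y_i\xi)=\tau(y_{i,v})X_v(\xi).
\end{equation}
From now on we omit $\xi$ from the notation. Put
\[\overline X=\avg_vX_v,\qquad\Theta=\avg_{a\in A}\tau(a)\overline X,\qquad\Delta=\sum_v\|X_v-\Theta\|_2^2.\]

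\smallskip
\textit{Step 2: the operators are close to $\Theta$.}
Average \eqref{lipschitz} over $h\in P$. By \eqref{equivariant} and transitivity,
\[2\sum_v\|X_v-\overline X\|_2^2=\frac1{|V|}\sum_{u,v}\|X_u-X_v\|_2^2\le2\nu E_P.\]
For all $i$ and $v$ we have
\[\|\tau(y_{i,v})\overline X-\overline X\|_2^2\le2\|\tau(y_{i,v})X_v-X_v\|_2^2+8\|X_v-\overline X\|_2^2.\]
Sum over $v$ and average over $i$. Since $(y_{i,v})$ is $1/4$-expanding, \eqref{lipschitz} and \eqref{equivariant} give
\[\tfrac12|V|\,\|\overline X-\Theta\|_2^2\le4\nu E_Y+8\nu E_P.\]
Consequently,
\begin{equation}\label{Delta}
\Delta=\sum_v\|X_v-\overline X\|_2^2+|V|\,\|\overline X-\Theta\|_2^2\le\nu(17E_P+8E_Y).
\end{equation}

\smallskip
\textit{Step 3: the operator $\Theta$ is detected by $Z$.}
The map $M_v$ intertwines left translation by $a$ with $a_v$, and it vanishes on the constant functions. Hence $X_v$ commutes with left translations and vanishes on the constants, and the same holds for $\Theta$. As $\Theta$ commutes with $\gamma(A)$, it also commutes with right translations. Therefore $\Theta$ is a scalar $\theta_\chi$ on each isotypic component of $\ell^2(A)$, and this scalar is zero for the trivial character. Writing $\rho(z)\delta_a=\delta_{az}$, we obtain
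\begin{equation}\label{central}
\avg_{z\in Z}\|\Theta(\rho(z)-1)\|_2^2=2\sum_\chi|\theta_\chi|^2\chi(1)^2\avg_{z\in Z}\Big(1-\frac{\re\chi(z)}{\chi(1)}\Big)\ge2c\|\Theta\|_2^2.
\end{equation}

On the other hand, $\|X_v(\rho(z)-1)\|_2=\|M_v(\rho(z)-1)\|_2=\|z_v\xi-\xi\|$. We claim that
\begin{equation}\label{subsets}
\sum_v\|z_v\xi-\xi\|^2\le4\nu\avg_{U\subseteq V}\|z^U\xi-\xi\|^2.
\end{equation}
For fixed $z$, all the operators $z_v$ and $Q_v$ commute. So it is enough to check \eqref{subsets} on a common unit eigenvector. Let $\zeta_v$ be the eigenvalue of $z_v$. At most $\nu$ of the $\zeta_v$ differ from $1$, and for each $u\in V$,
\[\avg_U\Big|\prod_{v\in U}\zeta_v-1\Big|^2=2-2\re\prod_v\frac{1+\zeta_v}2\ge2-|1+\zeta_u|\ge\frac{|1-\zeta_u|^2}4.\]
This proves \eqref{subsets}.

Now $\|\Theta(\rho(z)-1)\|_2^2\le2\|z_v\xi-\xi\|^2+8\|X_v-\Theta\|_2^2$ for every $v$. Summing over $v$ and using \eqref{central} and \eqref{subsets}, we find
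\[2c|V|\,\|\Theta\|_2^2\le8\nu E_{Z^*}+8\Delta.\]
Finally, $\overline X-\Theta$ is orthogonal to $\Theta$, so $\nu\|\xi\|^2=|V|\,\|\Theta\|_2^2+\Delta$. Thus $c\nu\|\xi\|^2\le4\nu E_{Z^*}+5\Delta$, and \eqref{goal} follows from \eqref{Delta}.
\end{proof}

\subsection{Short separating lists}
The next proof is a quantitative form of the double commutator argument used for branch groups (see \cite{Grigorchuk}).

\begin{Lemma}\label{separating}
Let $P$ be transitive of degree $d\ge2$ and let $B$ be any group. Then $A=B\wr P$ has a $\frac1{44d}$-separating list of length $\ll_d1+\log|B/B'|$.
\end{Lemma}

\begin{proof}
Let $K=(B')^d$, which is normal in $A$. By Theorem~\ref{AR}, there is a list $Z_0$ in $A$ of length $\ll_d1+\log|B/B'|$ whose image in $A/K$ is $1/2$-expanding. For each of the $d$ points $v$, choose $p_v\in P$ moving $v$. Let $Z$ consist of $d$ copies of $Z_0$ and $|Z_0|$ copies of the list $(p_v)_v$.

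Let $\pi$ be a non-trivial irreducible representation of $A$ with character $\chi$. Put $\ell(g)=\|\pi(g)-1\|_2/\sqrt{\chi(1)}$, so that $\ell(g)^2=2(1-\re\chi(g)/\chi(1))$. We must show that
\[t:=\avg_{z\in Z}\ell(z)^2=\frac12\avg_{z\in Z_0}\ell(z)^2+\frac1{2d}\sum_v\ell(p_v)^2\ge\frac1{22d}.\]
If $\pi$ is trivial on $K$, we apply the expansion of $Z_0$ to an orthonormal basis and get $t\ge1/2$.

Assume now that $\pi$ is non-trivial on $K$, so that $K$ has no non-zero invariant vectors. Let $B_v$ be the copy of $B$ in coordinate $v$. Let $\beta_v$ be the codimension of the $B_v'$-invariant vectors divided by $\chi(1)$. Since the $B_v'$ generate $K$, we have $\sum_v\beta_v\ge1$.

The function $\ell$ is subadditive and invariant under conjugation and inversion, so $\ell([x,y])\le2\min\{\ell(x),\ell(y)\}$. For $g,h\in B_v$, the element $p_vg^{-1}p_v^{-1}$ commutes with $B_v$. Hence $[g,h]=[[g,p_v],h]$, and $\ell([g,h])\le4\ell(p_v)$.

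By the orthogonality relations, every irreducible character $\psi$ of $B_v$ satisfies $\avg_{g,h}\psi([g,h])/\psi(1)=\psi(1)^{-2}$. The non-linear constituents of $\pi|_{B_v}$ account for a proportion $\beta_v$ of the dimension. Therefore
\[\tfrac32\beta_v\le\avg_{g,h\in B_v}\ell([g,h])^2\le16\,\ell(p_v)^2.\]
Summing over $v$, we conclude that $1\le11\sum_v\ell(p_v)^2\le22dt$.
\end{proof}

\subsection{Proof of Theorem \ref{iterated}}
Write $W_n=W_n(P)$ and $W_0=1$, and let $d$ be the degree of $P$. Since $P$ is transitive, $W_n/W_n'\cong(P/P')^n$. As $P$ is not perfect, this gives $e(W_n)\ge d(W_n)\ge n$.

By Lemma~\ref{separating} with $B=W_{n-1}$, the group $W_n$ has a $\frac1{44d}$-separating list of length $\ll_Pn$. Let $C$ be the constant of Proposition~\ref{step}, and fix $m$ with $d^m\ge2(88d)^C$. We have $W_{n+m}=W_n\wr W_m$, where $W_m$ is transitive on $d^m$ points. Since $m$ depends only on $P$, Proposition~\ref{step} gives
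\[e(W_{n+m})\le\tfrac12e(W_n)+O_P(n)\]
for all $n\ge1$. By induction, $e(W_n)\ll_Pn$. \qed

\medskip
Corollary~\ref{sylow} follows because the Sylow $p$-subgroups of $\Sym(p^n)$ are isomorphic to $W_n(C_p)$, which has order $p^{(p^n-1)/(p-1)}$.

\end{document}
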